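\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Finiteness of Dziobek Central Configurations of the Six-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Newtonian six-body problem with arbitrary positive masses, we prove that the central configurations of dimension four (the Dziobek configurations) are finite in number up to similarity. Finiteness of Dziobek configurations was known for generic masses, and for all positive masses with at most five bodies. The proof uses no computer. We also give an upper bound that does not depend on the masses.

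\medskip
{\bf 2020 AMS Subject Classification:} 70F10, 70F15, 14H05.
\end{abstract}

\section{Introduction}

We consider $n$ bodies with masses $m_1,\dots,m_n>0$ at distinct points $q_1,\dots,q_n$ of a Euclidean space, attracting each other by Newton's law. Let $r_{ij}=|q_i-q_j|$, and let $q_G$ be the center of mass. The configuration is \emph{central} if, for some $\lambda$,
\begin{equation}\label{cc}
\sum_{j\ne i}\frac{m_j(q_j-q_i)}{r_{ij}^3}=-\lambda(q_i-q_G),\qquad i=1,\dots,n .
\end{equation}
Central configurations generate self-similar motions, including rigid rotations in spaces of even dimension. Chazy \cite{Chazy} and Wintner \cite{Wintner} asked whether they are finite in number, up to similarity, for every choice of positive masses. The planar case is Smale's sixth problem \cite{Smale}.

The question splits according to the dimension of the affine span of the bodies. In dimension $1$ it was answered by Moulton \cite{Moulton}, and in dimension $n-1$ the only solution is the regular simplex \cite{Saari}. Central configurations of dimension $n-2$ are called \emph{Dziobek configurations}, after \cite{Dziobek}. For these, Moeckel \cite{Moeckel} proved

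\begin{theorem}[\textbf{Moeckel}]
For each $n\ge4$, the number of Dziobek configurations is finite if the masses lie outside a certain proper algebraic subset of the mass space.
\end{theorem}

Dias \cite{Dias} studies the same generic statement for other homogeneous potentials. The difficulty is to remove the exceptional masses. For five bodies in space, Hampton and Jensen \cite{HJ} described them explicitly, and they were removed only recently. The results for all masses, from \cite{HM} and \cite{LLD}, are as follows.

\begin{theorem}[\textbf{Hampton--Moeckel}, $n=4$; \textbf{Liu--Liu}, $n=5$]
For $n=4$ and $n=5$, and for all positive masses, the number of Dziobek configurations is finite.
\end{theorem}

For five bodies in the plane, Albouy and Kaloshin \cite{AK} proved finiteness outside a set of masses of codimension two, and the preprints \cite{Tomar,CT5,LLP} treat all positive masses. For six bodies in the plane there are partial reductions \cite{CC,CT6}. To our knowledge, no finiteness theorem for six arbitrary positive masses is available in any of the dimensions $2$, $3$ and $4$. We settle dimension $4$.

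\begin{theorem}\label{Main}
For any six positive masses, the Newtonian six-body problem has finitely many Dziobek configurations up to similarity.
\end{theorem}

The method originates with Albouy and Kaloshin \cite{AK}, and we use it in the manner of Yu's work on four vortices \cite{Yu}. A hypothetical continuum is extended to a complex curve, each singularity of the curve is recorded by a diagram, and the diagrams are excluded. Two further ideas are taken from Liu and Liu. They studied zeros and poles on a compact curve of solutions of the Dziobek equations in \cite{LLD}, and they used a lower bound for the potential of real configurations to exclude diagrams in \cite{LLP}. Our argument covers $n=4,5$ as well, but we claim nothing new in those cases.

The proof follows a single function $c$, which vanishes exactly when the bodies lie on a sphere. At a pole of $c$ the Dziobek coordinates have real limits. The lower bound for the potential then leaves only diagrams in which one body outweighs the rest of its component. We exclude these by a size estimate and by a fourth-order identity. Hence $c$ vanishes identically, and this extra equation rules out the remaining singularities.

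B\'ezout's theorem then gives a bound, which is certainly far from sharp.

\begin{corollary}\label{bound}
For any six positive masses there are at most $\frac12\,3^4\,5^{15}$ Dziobek configurations up to similarity.
\end{corollary}

\textbf{Section 2} introduces the complex equations and their singular points. \textbf{Section 3} gives the rules obeyed by the diagrams. \textbf{Section 4} reduces the possibilities to six problematic diagrams, which are excluded in \textbf{Section 5}. \textbf{Section 6} proves Theorem \ref{Main}, and \textbf{Section 7} proves Corollary \ref{bound}.

\section{Preliminaries}

For a set $S$ of bodies we write $m_S=\sum_{i\in S}m_i$. We also put $E=\sum_{i<j}m_im_j$.

\subsection{Dziobek configurations}

Taking the scalar product of (\ref{cc}) with $m_i(q_i-q_G)$ and summing shows that $\lambda>0$. After a unique dilation, $\lambda$ equals the total mass, and (\ref{cc}) becomes
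\begin{equation}\label{cc2}
\sum_{j\ne i}m_j(r_{ij}^{-3}-1)(q_j-q_i)=0 .
\end{equation}
Consider the following system in the unknowns $x_i$, $\rho_{ij}=\rho_{ji}$, $s_{ij}=s_{ji}$ $(i\neq j)$ and $c$, where $\xi_i=m_ix_i$:
\begin{align}
\rho_{ij}^3=1-x_ix_j,\qquad s_{ij}\rho_{ij}^2&=1,\label{S1}\\
\textstyle\sum_i\xi_i&=0,\label{S2}\\
\textstyle\sum_{j\ne i}\xi_js_{ij}&=c,\qquad i=1,\dots,n.\label{S3}
\end{align}
The next fact is classical \cite{Dziobek,Moeckel,Albouy}.

\begin{proposition}
A Dziobek configuration satisfying (\ref{cc2}) gives a solution of (\ref{S1})--(\ref{S3}) with $\rho_{ij}=1/r_{ij}$ and $x\in\mathbb C^n\setminus\{0\}$. The bodies lie on a sphere of their affine span if and only if $c=0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the symmetric matrix with off-diagonal entries $m_im_j(r_{ij}^{-3}-1)$ and zero row sums. By (\ref{cc2}), each row of $\Omega$ is an affine dependence among the $q_j$. These dependences form a line, so $\Omega=-\xi\xi^T$ for a complex vector $\xi$ with $\sum\xi_j=0$ and $\sum\xi_jq_j=0$. We have $\xi\ne0$, since a regular simplex has dimension $n-1$. Moreover
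\[
\sum_j\xi_j|q_i-q_j|^2=\sum_j\xi_j|q_j|^2
\]
does not depend on $i$. This number vanishes exactly when $|q_j|^2$ is an affine function of $q_j$.
\end{proof}

\subsection{Complex Dziobek configurations}

Let $\mathcal A$ be the set of complex solutions of (\ref{S1})--(\ref{S3}). A point of $\mathcal A$ is \emph{physical} if it comes from a Dziobek configuration. Since $s_{ij}-\rho_{ij}=x_ix_js_{ij}$, equation (\ref{S3}) gives
\begin{equation}\label{V}
\sum_{j\ne i}m_j(s_{ij}-\rho_{ij})=c\,x_i .
\end{equation}
Multiplying by $m_i$, summing and using (\ref{S2}), we get two expressions for the potential:
\begin{equation}\label{U}
U:=\sum_{i<j}m_im_j\rho_{ij}=\sum_{i<j}m_im_js_{ij}.
\end{equation}

\begin{lemma}\label{const}
$U$ is constant on every irreducible curve $C\subset\mathcal A$. If $C$ contains a physical point, then $U\ge E$.
\end{lemma}

\begin{proof}
We have $d\rho_{ij}=-\frac13s_{ij}\,d(x_ix_j)$. Hence $dU=-\frac c3\,d\sum\xi_i=0$ on $C$. At a physical point all $\rho_{ij}$ are positive, so
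\[
3U=\sum_{i<j} m_im_j(2\rho_{ij}+\rho_{ij}^{-2})\ge3E. \qedhere
\]
\end{proof}

\subsection{Singular points}

From here to the end of Section 5, $C\subset\mathcal A$ is an irreducible algebraic curve containing a physical point, and $\overline C$ is its smooth projective model. All unknowns are meromorphic functions on $\overline C$. Since $x$ determines the other unknowns up to finitely many choices, some $x_i$ is not constant and therefore has a pole.

\begin{definition}
A \emph{singular point} is a point $p\in\overline C$ at which $c$ or some $x_i$ has a pole.
\end{definition}

All limits are taken at $p$. As in \cite{AK}, the symbols $f\sim g$, $f\prec g$ and $f\preceq g$ mean respectively that $f/g\to1$, that $f/g\to0$ and that $f/g$ is bounded. We write $f\approx g$ if $f\preceq g\preceq f$. Fractional powers are taken on a finite cover of a punctured neighborhood of $p$.

We may replace $(x,c)$ by $(-x,-c)$, and we may multiply all masses by one positive constant.

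\section{Rules of diagrams}

The rules in this section hold for every $n$.

\begin{definition}[Strokes and circles]
The \emph{diagram} of a singular point has the bodies as vertices. We draw a \emph{stroke} between $i$ and $j$ if $\rho_{ij}\to0$, that is, if $x_ix_j\to1$. If $x$ is unbounded, we fix a function $X\approx\max|x_i|$ and draw a \emph{circle} around each $i$ with $x_i\approx X$. The set of circled vertices is denoted by $B$. A vertex $k$ is \emph{small} if $x_k\preceq1/X$; this includes the case $x_k\equiv0$.
\end{definition}

The connected component of a stroke $ij$ consists of the vertices $l$ with $x_l\sim x_i$ or $x_l\sim x_j$. There are two possibilities.
\begin{itemize}
\item The component is a complete bipartite graph, with sides $A$ and $K$. We call it \emph{bipartite}. A single stroke is of this kind.
\item The component is a complete graph on at least three vertices, whose coordinates all tend to $1$ or all tend to $-1$. We call it \emph{complete}.
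\end{itemize}
Let $e_i$ be the sum of the terms $\xi_js_{ij}$ over the vertices $j\ne i$ that are not joined to $i$. Then (\ref{S3}) gives
\begin{equation}\label{str}
\sum_{j\text{ joined to }i}\xi_js_{ij}=c-e_i .
\end{equation}
Multiplying by $\xi_i$ and summing over each side, we obtain the first rule.

\begin{description}
\item[Rule I] A bipartite component satisfies $\sum_{i\in A}\xi_i(c-e_i)=\sum_{k\in K}\xi_k(c-e_k)$. The same holds for an isolated vertex $i$, with $A=\{i\}$ and $K=\emptyset$.

\item[Rule II] If the diagram has a circle, then $c\preceq X^{-1/3}$.
\end{description}

\begin{proof}
Apply Rule I to the component of a circled vertex, taking for $A$ the circled side. Let $i\in A$, and let $j$ not be joined to $i$. If $x_ix_j\to\infty$, then $\xi_js_{ij}\approx x_j^{1/3}X^{-2/3}$. Otherwise $j$ is small and $s_{ij}$ is bounded. In both cases $\xi_js_{ij}\preceq X^{-1/3}$, so $\xi_ie_i\preceq X^{2/3}$.

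For $k\in K$ we have $x_k\approx1/X$, so $\xi_ke_k\preceq1$. The $x_i$ with $i\in A$ are equivalent and the masses are positive. Hence $\sum_A\xi_i-\sum_K\xi_k\approx X$, and Rule I gives $cX\preceq X^{2/3}$.
\end{proof}

\begin{description}
\item[Rule III] At a pole of $c$ there is no circle and no isolated vertex. The limits $a_i$ of the $x_i$ are real, and they have a common \emph{sign} $\sigma=\pm1$ on each component. Call $\sum m_i|a_i|$ the \emph{weight} of a set of vertices. The two sides of a bipartite component have equal weights. The positive and the negative components have equal total weights.
\end{description}

\begin{proof}
By Rule II, $x$ is bounded, and hence so are the $e_i$. By (\ref{str}), no vertex is isolated. Let $a$ and $1/a$ be the limits on the sides of a bipartite component. Rule I gives $m_Aa=m_K/a$, so $a$ is real. The last statement is (\ref{S2}).
\end{proof}

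Now suppose that the diagram has a circle. Put $t=X^{1/3}$, and for $i,j\in B$ define
\[
\hat x_i=\lim\frac{x_i}X,\qquad \hat\rho_{ij}=\lim\frac{\rho_{ij}}{t^2},\qquad F_i=\sum_{j\in B\setminus\{i\}}m_j\hat\rho_{ij}.
\]
Then
\begin{equation}\label{hat}
\hat\rho_{ij}^3=-\hat x_i\hat x_j\neq0,\qquad \sum_{i\in B}m_i\hat x_i=0 .
\end{equation}
In particular the $\hat x_i$ take at least two values.

\begin{description}
\item[Rule IV] Suppose that $c\equiv0$. An isolated circled vertex $i$ has $F_i=0$. If $A$ is the circled side of a bipartite component, then $|A|\ge2$ and $\sum_{i\in A}m_iF_i=0$.
\end{description}

\begin{proof}
For $i\in B$, equation (\ref{V}) gives
\begin{equation}\label{Fi}
\sum_{k\text{ joined to }i}m_ks_{ik}=t^2(F_i+o(1)).
\end{equation}
For $k$ on the opposite side $K$, it gives $\sum_{i\in A}m_is_{ik}=O(1)$. Each term of this sum is unbounded, so $|A|\ge2$. Finally, multiply (\ref{Fi}) by $m_i$ and sum over $A$.
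\end{proof}

\section{Systematic exclusion of six-body diagrams}

In Sections 4 and 5 we assume $n\le6$.

\subsection{Diagrams without circles}

Let $p$ be a pole of $c$, and put $\epsilon=c^{-1/2}$. By Rule III there are two or three components, and both signs occur.

Consider a component that is a single stroke $ij$, of sign $\sigma$, and put $\beta=\sqrt{m_im_j}$. By (\ref{str}), $\xi_js_{ij}=c-e_i$ and $\xi_is_{ij}=c-e_j$. Hence $\xi_i,\xi_j\to\sigma\beta$, $\xi_i-\xi_j=O(\epsilon^2)$ and $\rho_{ij}^2\sim\sigma\beta\epsilon^2$. The identity $(\xi_i+\xi_j)^2=4\beta^2(1-\rho_{ij}^3)+(\xi_i-\xi_j)^2$ then gives
\begin{equation}\label{pair}
\xi_i+\xi_j=2\sigma\beta\pm\sigma^{1/2}\beta^{5/2}\epsilon^3+o(\epsilon^3).
\end{equation}

\begin{proposition}
The diagram cannot have three components.
\end{proposition}

\begin{proof}
All three would be single strokes. The coefficient of $\epsilon^3$ in (\ref{pair}) is nonzero. It is real for $\sigma=1$ and purely imaginary for $\sigma=-1$. One of the two signs occurs exactly once, so the three coefficients cannot sum to zero. This contradicts (\ref{S2}).
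\end{proof}

Thus there are two components, with opposite signs and equal weights. We scale the masses so that both weights equal $1$. A complete component then has total mass $1$. We call it \emph{dominated} if one of its masses exceeds $1/2$. The \emph{deficit} of a component is
\[
D=\sum m_im_j\bigl(1-|\rho_{ij}(p)|\bigr),
\]
summed over the pairs inside the component.

\begin{proposition}\label{deficit}
The two deficits satisfy $D_1+D_2<0.26$, and at least one component is dominated.
\end{proposition}

\begin{proof}
For $v>0$ put $h(v)=((1+v)^{1/3}-1)/v$. Then
\[
h(v)=\psi\Bigl(\frac1{1+v}\Bigr),\qquad \psi(z)=\bigl(1+z^{-1/3}+z^{-2/3}\bigr)^{-1}.
\]
The function $\psi$ is concave, because $(f_1,f_2,f_3)\mapsto(\sum1/f_k)^{-1}$ is concave and increasing in positive $f_k$. Hence $h(v)+h(1/v)\le2h(1)$.

The positive component carries weight $1/2$ at each of two reciprocal values $a$ and $1/a$, where possibly $a=1$. The negative component carries weight $1/2$ at each of $-b$ and $-1/b$. Summing over the pairs that meet both components, we get
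\begin{align*}
\sum m_im_j\bigl(|\rho_{ij}(p)|-1\bigr)&=\tfrac14\bigl[h(ab)+h(1/ab)+h(a/b)+h(b/a)\bigr]\\
&\le 2^{1/3}-1<0.26 .
\end{align*}
By Lemma \ref{const}, $0\le U-E<0.26-D_1-D_2$.

In a bipartite component the strokes contribute $m_Am_K=1/4$ to the deficit. A pair inside one side contributes negatively only if that side has $|a_i|>1$, and then $|\rho_{ij}(p)|-1\le a_ia_j/3$. These pairs remove at most $\frac13\cdot\frac12\cdot\frac14$ in total. So $D\ge5/24$, and $D=1/4$ for a single stroke.

A complete component has $D=\sum_{i<j}m_im_j=\frac12(1-\sum m_i^2)$. This is at least $1/4$ unless the component is dominated. Since $2\cdot\frac5{24}>0.26$, a dominated component must be present.
\end{proof}

\subsection{Diagrams with circles}

In this subsection $c\equiv0$, and $p$ is a pole of some $x_i$.

\begin{lemma}\label{W}
Let $W$ be a $b\times b$ matrix with zero diagonal whose other entries are cube roots of unity. If $b\not\equiv1\pmod3$, then $W$ is invertible.
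\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi\mathbf i/3}$. In $\mathbb Z[\omega]/(1-\omega)=\mathbb F_3$ all off-diagonal entries become $1$. So the determinant becomes $\pm(b-1)$, which is nonzero.
\end{proof}

\begin{proposition}\label{notall}
The numbers $F_i$, $i\in B$, are not all zero.
\end{proposition}

\begin{proof}
Suppose they are. Choose $v_i$ with $v_i^3=\hat x_i$, and write $\hat\rho_{ij}=-W_{ij}v_iv_j$. The matrix $W$ is as in Lemma \ref{W}, and it annihilates the vector $(m_jv_j)$. Since $2\le|B|\le6$, this forces $|B|=4$.

The numbers $g_{ij}=m_im_j\hat\rho_{ij}$ have zero row sums. Hence $g_{12}=g_{34}$, $g_{13}=g_{24}$ and $g_{14}=g_{23}$. With $\zeta_i=m_i^3\hat x_i$ we have $g_{ij}^3=-\zeta_i\zeta_j$. It follows that all $|\zeta_i|$ are equal, and therefore all $|g_{ij}|$ are equal.

Three complex numbers of equal modulus and zero sum have equal cubes. Applying this to each row shows that all $\zeta_i$ are equal. This contradicts (\ref{hat}).
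\end{proof}

Apply (\ref{V}) at each uncircled vertex to the second expression in (\ref{U}). Since $s_{ij}\approx t^{-4}$ for $i,j\in B$, we get
\begin{equation}\label{Ufin}
U=\sum_{k\notin B}m_k\sum_{i\in B}m_i\rho_{ik}+\sum_{\substack{k<l\\k,l\notin B}}m_km_l(2\rho_{kl}-s_{kl})+O(t^{-4}).
\end{equation}

\begin{proposition}\label{two}
If all uncircled vertices are small, then the $\hat x_i$ take at least three values.
\end{proposition}

\begin{proof}
Suppose they take two. We may assume that $\hat x_i=1$ on $A$ and $\hat x_i=-\kappa$ on $A'=B\setminus A$, where $\kappa=m_A/m_{A'}$. For $k\notin B$ put
\[
P_k=\lim\sum_{i\in B}m_i\rho_{ik},\qquad y=\lim Xx_k .
\]
We claim that $|P_k|\le m_B$.

This is clear if $y=0$. If $k$ is joined to $A$, then $|P_k|\le m_{A'}(1+\kappa)^{1/3}\le m_B$. The case where $k$ is joined to $A'$ is symmetric.

In the remaining case, choose $\rho,\rho'\neq0$ with $\rho^3=1-y$ and $\rho'^3=1+\kappa y$. Then
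\[
m_A\rho^3+m_{A'}\rho'^3=m_B,
\]
so $\max(|\rho|,|\rho'|)\ge1$. For $i\in A$ the limits of $\rho_{ik}$ and $s_{ik}$ are $\omega_i\rho$ and $\omega_i\rho^{-2}$, with $\omega_i^3=1$. Let $\nu$ be the mass-weighted mean of the $\omega_i$ over $A$, and define $\nu'$ likewise for $A'$. Both have modulus at most $1$.

The limit of (\ref{V}) at $k$ is $m_Ay(\nu\rho^{-2}-\nu'\rho'^{-2})=0$. So $z:=\nu\rho^{-2}=\nu'\rho'^{-2}$ satisfies $|z|\le1$. Therefore
\[
P_k=m_A\nu\rho+m_{A'}\nu'\rho'=z\,m_B,
\]
which proves the claim.

For small $k,l$ we have $\rho_{kl}^3\to1$, so $|2\rho_{kl}-s_{kl}|\to1$. Now (\ref{Ufin}) gives
\[
U\le E-\sum_{i<j,\ i,j\in B}m_im_j<E,
\]
contrary to Lemma \ref{const}.
\end{proof}

\begin{proposition}\label{twotwo}
The set $B$ cannot consist of two isolated vertices and a side with two vertices.
\end{proposition}

\begin{proof}
Let the side be $\{1,2\}$, with $\hat x_1=\hat x_2=1$, and let $3,4$ be isolated. With $g_{ij}=m_im_j\hat\rho_{ij}$, Rule IV gives
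\[
g_{13}+g_{23}=g_{14}+g_{24}=-g_{34}=-g_{12}.
\]
For $j=3,4$ write $g_{1j}+g_{2j}=m_j\hat\rho_{1j}\gamma_j$, where $\gamma_j=m_1+\omega_jm_2$ and $\omega_j^3=1$. Taking cubes, we find
\[
m_j^3\hat x_j\gamma_j^3=-(m_1m_2)^3,\qquad m_3^3m_4^3\hat x_3\hat x_4=(m_1m_2)^3 .
\]
Hence $|\gamma_3\gamma_4|=m_1m_2$. But $|\gamma_j|^2\ge m_1m_2$, with equality only if $m_1=m_2$ and $\omega_j\ne1$. In that case $\gamma_j^3=-m_1^3$, so $\hat x_3$ and $\hat x_4$ are positive. This contradicts (\ref{hat}).
\end{proof}

We can now list the possibilities. By Rule IV and Proposition \ref{notall}, some component has a circled side $A$, and $|A|\ge2$. Two such components would use all six vertices, which Proposition \ref{two} forbids. So the other circled vertices form a set $S$ of isolated vertices, and $S\neq\emptyset$ by (\ref{hat}). Also $|A|+|S|\le5$.

If $S=\{j\}$, then $F_j=0$ says that a positive combination of $|A|$ cube roots of unity vanishes. So $|A|\ge3$. By Proposition \ref{two}, some uncircled vertex is not small. This forces $n=6$ and $|A|=3$.

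If $|S|\ge2$, then Proposition \ref{twotwo} leaves only $(|A|,|S|)=(2,3)$ and $(3,2)$.

\section{Problematic diagrams}

Up to relabeling and a change of sign, Section 4 leaves the six diagrams of Table \ref{tab}. A triangle is a complete component with three vertices.

\begin{table}[ht]
\centering
\begin{tabular}{|c|p{11.3cm}|}
\hline
\multicolumn{2}{|l|}{\emph{At a pole of $c$; the first component is positive}}\\ \hline
I & a dominated component $\{1,2,3,4\}$ and a single stroke $56$\\
II & a dominated triangle $\{1,2,3\}$, and a bipartite component or a second dominated triangle\\
III & a dominated triangle $\{1,2,3\}$ and an undominated triangle\\ \hline
\multicolumn{2}{|l|}{\emph{At a pole of $x$, when $c\equiv0$}}\\ \hline
IV & $B=\{1,2,3,4\}$; $1,2,3$ are joined to $5$; $4$ is isolated; $6$ is not small\\
V & $B=\{1,\dots,5\}$; $1,2$ are joined to $6$; $3,4,5$ are isolated\\
VI & $B=\{1,\dots,5\}$; $1,2,3$ are joined to $6$; $4,5$ are isolated\\ \hline
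\end{tabular}
\caption{Problematic diagrams}\label{tab}
\end{table}

In Diagrams I--III we put $u_i=\log(x_i/a_i)$, with $u_i\to0$. For every stroke,
\begin{equation}\label{log}
u_i+u_j=\log(1-\rho_{ij}^3).
\end{equation}

\subsection{Diagram I}

Let $m_4>1/2$ and $\ell=m_1+m_2+m_3=1-m_4$. Proposition \ref{deficit} gives $\ell(1-\ell)\le D_1<0.01$, so $\ell<0.011$. By (\ref{V}),
\begin{equation}\label{row}
\sum_{j\le4,\ j\ne i}m_js_{ij}\sim c,\qquad i\le4 .
\end{equation}
Call a pair in $\{1,2,3,4\}$ \emph{tight} if $\lim|s_{ij}/c|>25$; the limit may be infinite. Let $\mathcal T$ be the component of the vertex $4$ in the graph of tight pairs.

Suppose that $\mathcal T$ has no odd cycle. Choose signs $\eta_i=\pm1$ on $\mathcal T$, with $\eta_4=1$ and opposite signs at the ends of each tight pair. Put $\eta_i=0$ outside $\mathcal T$. By (\ref{row}),
\[
\sum_{i<j\le4}(\eta_i+\eta_j)m_im_j\frac{s_{ij}}c\longrightarrow\sum_{i\le4}\eta_im_i\ge1-2\ell .
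\]
Tight pairs do not contribute to the left side. Its limit therefore has modulus at most $50D_1<1/2$, which is a contradiction.

So $\mathcal T$ contains three mutually tight vertices, and each vertex of $\mathcal T$ lies on a closed walk of tight pairs of length $3$ or $5$. A tight pair has $|\rho_{ij}^3|\le|\epsilon|^3/125$ near $p$. The alternating sum of (\ref{log}) along the walk gives
\[
\lim|u_i/\epsilon^3|\le\tfrac52\cdot\tfrac1{125}=0.02,\qquad i\in\mathcal T .
\]
At most one vertex $i\le3$ lies outside $\mathcal T$. By (\ref{row}) it satisfies $\lim|s_{ij}/c|\ge1$ for some $j\in\mathcal T$, so $\lim|u_i/\epsilon^3|\le1.02$. Altogether,
\[
\lim\Bigl|\epsilon^{-3}\sum_{i\le4}m_i(x_i-1)\Bigr|\le0.02+1.02\,\ell<0.04 .
\]
By (\ref{S2}) and (\ref{pair}) with $\beta=1/2$, this limit equals $2^{-5/2}>0.17$. Diagram I is impossible.

\subsection{A fourth-order identity for Diagrams II and III}

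\paragraph{The strokes.}
In a triangle $\{i,j,k\}$ of sign $\sigma$, put $\mu_k=\frac12-m_k$. Then $\mu_i+\mu_j=m_k$. Solving (\ref{str}) gives
\begin{equation}\label{tri}
2\xi_i\xi_js_{ij}=\xi_i(c-e_i)+\xi_j(c-e_j)-\xi_k(c-e_k).
\end{equation}
Hence $m_im_js_{ij}/c\to\sigma\mu_k$.

At most one of the numbers $\mu_k$ in the diagram can vanish, and only in Diagram III. Suppose one does. Then $\rho_{ij}\succ\epsilon$, the other five strokes have $\rho\approx\epsilon$, and (\ref{log}) gives $u\preceq\rho_{ij}^3$. It follows that $U-U(p)\sim m_im_j\rho_{ij}$, contrary to Lemma \ref{const}. So no $\mu_k$ vanishes.

A bipartite component in Diagram II has at most three vertices. We may take $K=\{k\}$, and then
\begin{equation}\label{star}
\xi_ks_{ik}=c-e_i,\qquad i\in A .
\end{equation}
Thus $\rho_{ij}\approx\epsilon$ for every stroke. Write $\rho_{ij}^0=\lim\rho_{ij}/\epsilon$, $\xi_i^0=m_ia_i$ and $e_i^0=e_i(p)$. If there is a bipartite component, let $\eta_i$ equal $1$ on $A$, $-1$ on $K$ and $0$ elsewhere. Otherwise let $\eta=0$.

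\begin{proposition}\label{fourth}
There are constants $y_i$ with $u_i=y_i\epsilon^3+O(\epsilon^5)$. They satisfy $y_i+y_j=-(\rho^0_{ij})^3$ for every stroke, $\sum\eta_i\xi_i^0y_i=0$ and $\sum\xi^0_iy_i=0$. For each component put
\[
T=\sum_{\rm strokes}m_im_j(\rho_{ij}^0)^4-\sum_{\rm vertices}\xi_i^0y_i^2 .
\]
Then $T_1+T_2=0$.
\end{proposition}

\begin{proof}
Let $\mathcal L=\sum\xi_i^0e_i^0u_i$, and let $\sum'$ denote a sum over all strokes. Near $p$, the $\rho_{ij}$ of the pairs that are not strokes are holomorphic functions of $u$, and so are the $e_i$. Therefore the constancy of $U$ gives
\[
{\sum}'m_im_j\rho_{ij}=\tfrac13\mathcal L+O(|u|^2).
\]
Multiply (\ref{str}) by $\xi_iu_i$ and sum over $i$. Use (\ref{log}) and the expansion $(1-\theta)\log(1-\theta)=-\theta+\theta^2/2+O(\theta^3)$. This gives
\[
{\sum}'m_im_j\bigl(-\rho_{ij}+\tfrac12\rho_{ij}^4\bigr)=c\sum\xi_iu_i-\mathcal L+O(|\epsilon|^7+|u|^2).
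\]
By (\ref{S2}), $\sum\xi_i^0(e^{u_i}-1)=0$. Hence $\sum\xi_iu_i=\frac12\sum\xi_i^0u_i^2+O(|u|^3)$. Combining the three relations, we obtain
\begin{equation}\label{key}
{\sum}'m_im_j\rho_{ij}^4-c\sum\xi_i^0u_i^2+\tfrac43\mathcal L=O\bigl(|\epsilon|^7+|u|^2+|c||u|^3\bigr).
\end{equation}

Write $u=\tau\eta+u'$ with $\sum\eta_i\xi_i^0u_i'=0$, taking $\tau=0$ if $\eta=0$. By (\ref{log}), $u'$ is a fixed linear function of the numbers $\log(1-\rho_{ij}^3)$ over the strokes. So $u'=O(\epsilon^3)$.

Suppose that there is a bipartite component, of sign $\sigma$, and put $\Phi=\sum\eta_i\xi_i^0e_i^0$. Rule I says that $\sum\eta_i\xi_i=\epsilon^2\sum\eta_i\xi_ie_i$. That is,
\begin{equation}\label{tau}
\sigma\tau=\Phi\epsilon^2+O\bigl(|u|^2+|\epsilon|^2|u|\bigr).
\end{equation}
Hence $\tau=\sigma\Phi\epsilon^2+O(\epsilon^4)$. The coefficient of $\epsilon^2$ on the left of (\ref{key}) is then $(-1+\frac43)\sigma\Phi^2$, while the right side is $O(\epsilon^4)$. So $\Phi=0$. Now $u=O(\epsilon^3)$, and (\ref{tau}) improves to $\tau=O(\epsilon^5)$.

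In every case, (\ref{tri}) and (\ref{star}) now give $\rho_{ij}=\rho_{ij}^0\epsilon\,(1+O(\epsilon^2))$ for each stroke. Hence $u=y\epsilon^3+O(\epsilon^5)$. The linear relations for $y$ follow from (\ref{log}), the definition of $u'$ and (\ref{S2}). Since $\mathcal L$ has no term in $\epsilon^4$, the coefficient of $\epsilon^4$ in (\ref{key}) is $T_1+T_2$.
\end{proof}

\paragraph{The value of $T$ for a triangle.}
Write $(\rho_{ij}^0)^3=\sigma^{1/2}\theta_k$ and $y_i=\sigma^{1/2}y_i'$. Then
\[
\theta_k^2=\Bigl(\frac{m_im_j}{\mu_k}\Bigr)^3,\qquad y_i'+y_j'=-\theta_k,\qquad y_i'-y_j'=\theta_i-\theta_j .
\]
We have $m_im_j(\rho_{ij}^0)^4=\mu_k\theta_k^2$ and $\sum\xi_i^0y_i^2=\sum_k\mu_k(y_i'^2+y_j'^2)$. Therefore
\begin{equation}\label{Ttri}
2T=\sum_k\mu_k\bigl[\theta_k^2-(\theta_i-\theta_j)^2\bigr],\qquad
\Bigl|\sum\xi_i^0y_i\Bigr|=\Bigl|\sum_k\mu_k\theta_k\Bigr| ,
\end{equation}
where $\{i,j,k\}$ is the triangle.

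\subsection{Diagram II}

Consider a dominated triangle, labeled so that $\mu_3<0<\mu_1,\mu_2$. Then $\theta_1$ and $\theta_2$ are real, and $\theta_3$ is purely imaginary and nonzero. By (\ref{Ttri}),
\[
2\operatorname{Re}T=(m_2-m_1)(\theta_1^2-\theta_2^2)+(\mu_1+\mu_2-\mu_3)|\theta_3|^2-\mu_3(\theta_1-\theta_2)^2 .
\]
The sign of $\theta_1^2-\theta_2^2$ is that of $m_2\mu_2-m_1\mu_1=-\mu_3(m_2-m_1)$. So the first and third terms are nonnegative, and the second is positive. Hence $\operatorname{Re}T>0$.

Next consider a bipartite component, of sign $\sigma$. By (\ref{star}), $(\rho_{ik}^0)^2=\sigma/2$. So $(\rho_{ik}^0)^3=\pm\vartheta$, where $\vartheta^2=\sigma/8$. Let $\nu\vartheta$ be the mass-weighted mean of these numbers over $A$; here $\nu$ is real. The relation $\sum\eta_i\xi_i^0y_i=0$ says that $y_k$ is the mean of the $y_i$ over $A$. Hence $y_k=-\nu\vartheta/2$, and
\[
T=\frac1{16}-\frac\sigma2\,\vartheta^2\Bigl(1-\frac{\nu^2}2\Bigr)=\frac{\nu^2}{32}\ge0 .
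\]

Thus $\operatorname{Re}(T_1+T_2)>0$, contrary to Proposition \ref{fourth}. Diagram II is impossible.

\subsection{Diagram III}

Label the undominated triangle so that $0<\mu_4\le\mu_5\le\mu_6$. These numbers sum to $1/2$, and
\[
D_2=\tfrac14+\mu_4\mu_5+\mu_6(\tfrac12-\mu_6).
\]
Proposition \ref{deficit} gives $D_1<0.01$ and $\mu_6(\frac12-\mu_6)<0.01$.

In the dominated triangle, the two light masses sum to less than $0.011$, as in Diagram I. So $0.489<|\mu_k|<0.5$ and $|\theta_k|<0.004$ for $k\le3$. By (\ref{Ttri}) and the relation $\sum\xi_i^0y_i=0$,
\begin{equation}\label{smallT}
|T_1|<0.01,\qquad |\mu_4\theta_4+\mu_5\theta_5+\mu_6\theta_6|<0.006 .
\end{equation}

In the other triangle all $\theta_k$ are real. Since $\mu_6\ge1/6$, we get $\mu_6>0.479$. Hence $\mu_5<m_6<0.021$ and $\mu_4<0.011$.

From $m_4m_5=\frac12\mu_6+\mu_4\mu_5$ and $m_4m_5<\frac14$ we get $0.35<|\theta_6|<1$. From $\mu_5\ge m_6/2$ we get $|\theta_5|\le(2m_4)^{3/2}<1$. Then (\ref{smallT}) gives
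\[
\mu_4|\theta_4|>0.16-0.021-0.006>0.13,
\]
so $|\theta_4|>11$. By (\ref{Ttri}),
\[
2T_2\le0.011\,\theta_4^2+0.5-0.479\,(|\theta_4|-1)^2<-40 .
\]
This contradicts $T_1+T_2=0$. Diagram III is impossible.

\subsection{Diagram IV}

Normalize $\hat x_1=\hat x_2=\hat x_3=1$, so that $\hat x_4<0$. The equation $F_4=0$ says that a positive combination of three cube roots of unity vanishes. Hence $m_1=m_2=m_3$, and $\hat\rho_{14},\hat\rho_{24},\hat\rho_{34}$ are the three distinct cube roots of $-\hat x_4$.

Rule IV now gives $\hat\rho_{12}+\hat\rho_{13}+\hat\rho_{23}=0$. So $F_1=m_4\hat\rho_{14}-m_1\hat\rho_{23}$. This is nonzero, because $\hat\rho_{14}^3>0>\hat\rho_{23}^3$. Likewise $F_2$ and $F_3$ are nonzero.

By (\ref{Fi}), $\rho_{i5}\approx t^{-1}$ for $i\le3$. Therefore
\[
\frac{x_i}{x_1}=\frac{1-\rho_{i5}^3}{1-\rho_{15}^3}=1+O(t^{-3}).
\]
It follows that $\xi_is_{i4}=\omega_i\,\xi_1s_{14}\,(1+O(t^{-3}))$, where $\omega_1,\omega_2,\omega_3$ are the three cube roots of unity. Since $\xi_1s_{14}\approx t^{-1}$, the terms of (\ref{S3}) at the vertex $4$ satisfy
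\[
\sum_{i\le3}\xi_is_{i4}=O(t^{-4}),\qquad \xi_5s_{45}\approx t^{-3},\qquad \xi_6s_{46}\approx x_6^{1/3}t^{-2}\succ t^{-3}.
\]
The last estimate uses that $6$ is not small. These terms cannot sum to $c=0$. Diagram IV is impossible.

\subsection{Diagrams V and VI}

Let $A$ be the set of vertices joined to $6$, and let $S=B\setminus A$. Take $X=1/x_6$. For $i\in B$ choose $v_i$ with $v_i^3=x_ix_6$, such that $v_i\to1$ for $i\in A$. Then
\[
\rho_{ij}=-t^2W_{ij}v_iv_j\,(1+O(t^{-6})),\qquad i,j\in B,
\]
with constant cube roots of unity $W_{ij}=W_{ji}$. Equations (\ref{V}) and (\ref{Ufin}) become
\begin{align}
\sum_{i\in B\setminus\{j\}}W_{ij}m_iv_i&=-m_6v_j^2s_{j6}\,t^{-2}+O(t^{-6}),&&j\in S,\label{eS}\\
m_6s_{i6}&=-t^2v_i\sum_{j\in B\setminus\{i\}}W_{ij}m_jv_j+o(1),&&i\in A,\label{eA}\\
\sum_{i\in B}m_i\rho_{i6}&=U/m_6+O(t^{-4}).\label{eU}
\end{align}

Let $\Theta=\max_{i\in A}|\rho_{i6}|^3$. Then $v_i=1+O(\Theta)$ for $i\in A$. Since $|S|$ is $2$ or $3$, Lemma \ref{W} applies to the block of $W$ indexed by $S$. So (\ref{eS}) gives
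\[
\delta v_j:=v_j-v_j(p)=O(\Theta+|t|^{-2}),\qquad j\in S .
\]
For $j\in S$, $\rho_{j6}$ is a holomorphic function of $v_j$ near $p$. Hence (\ref{eU}) yields
\begin{equation}\label{sumA}
\sum_{i\in A}m_i\rho_{i6}=O(\Theta+|t|^{-2}).
\end{equation}

By Rule IV and Proposition \ref{notall}, at least two of the $F_i$ with $i\in A$ are nonzero. For these, $\rho_{i6}\approx t^{-1}$ by (\ref{Fi}). If a third one vanished, its $\rho_{i6}$ would be $\succ t^{-1}$, and this single term would contradict (\ref{sumA}). So all of them are nonzero, and $\Theta\approx t^{-3}$.

Now (\ref{eA}) gives $m_6s_{i6}=t^2F_i+O(1)$. Therefore
\[
\rho_{i6}=\gamma_it^{-1}+O(t^{-3}),\qquad \gamma_i^{-2}=F_i/m_6,\qquad i\in A.
\]
By (\ref{sumA}) and Rule IV,
\begin{equation}\label{gam}
\sum_{i\in A}m_i\gamma_i=0,\qquad\sum_{i\in A}m_i\gamma_i^{-2}=0 .
\end{equation}

In Diagram V we have $A=\{1,2\}$. Then (\ref{gam}) gives $m_1^3+m_2^3=0$, which is impossible.

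In Diagram VI we have $S=\{4,5\}$. By (\ref{gam}) and (\ref{eU}),
\[
m_4\rho_{46}+m_5\rho_{56}=\text{const}+O(t^{-3}).
\]
Put $b_j=\lim v_j^2s_{j6}$ for $j=4,5$; these limits are finite and nonzero. Equation (\ref{eS}) gives
\[
W_{45}m_5\,\delta v_5\sim-m_6b_4t^{-2},\qquad W_{45}m_4\,\delta v_4\sim-m_6b_5t^{-2}.
\]
Since $\rho_{j6}^3=1-v_j^3$, we have $\rho_{j6}-\rho_{j6}(p)\sim-b_j\,\delta v_j$. So the coefficient of $t^{-2}$ in $m_4\rho_{46}+m_5\rho_{56}$ is $2m_6b_4b_5/W_{45}\ne0$. Diagram VI is impossible.

\section{Finiteness results}

\subsection{Central configurations with $c\ne0$}

\begin{theorem}\label{czero}
Let $n\le6$. On every irreducible curve $C\subset\mathcal A$ that contains a physical point, $c$ vanishes identically.
\end{theorem}

\begin{proof}
By Section 4.1, a pole of $c$ would have Diagram I, II or III. These were excluded in Section 5. So $c$ is holomorphic on the compact curve $\overline C$, and hence constant. Some $x_i$ has a pole, and there $c\to0$ by Rule II.
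\end{proof}

\begin{remark}
Rules II and III give the same conclusion for every $n$, unless the masses satisfy a relation
\[
2\sum_\alpha\pm\sqrt{m_{A_\alpha}m_{K_\alpha}}+m_P-m_N=0 .
\]
Here the sets $A_\alpha$, $K_\alpha$, $P$ and $N$ partition the bodies, and only $P$ and $N$ may be empty. So, if no such relation holds, the Dziobek configurations that do not lie on a sphere are finite in number.
\end{remark}

\subsection{Central configurations with $c=0$}

\begin{theorem}\label{isolated}
Let $n\le6$, and let the masses be positive. Every physical point is an isolated point of $\mathcal A$.
\end{theorem}

\begin{proof}
Otherwise some irreducible curve $C\subset\mathcal A$ passes through a physical point. By Theorem \ref{czero}, $c\equiv0$ on $C$. Take a pole of some $x_i$. By Section 4.2 it has Diagram IV, V or VI, and these were excluded in Section 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
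An algebraic set has finitely many isolated points. So there are finitely many physical points. The mutual distances determine a configuration up to isometry.
\end{proof}

\section{Upper bounds}

We use the following form of B\'ezout's theorem.

\begin{lemma}[{\cite[Example 8.3.1]{Fulton}}]
The common zero set of polynomials of degrees $d_1,\dots,d_k\geq1$ on $\mathbb C^N$ has at most $d_1\cdots d_k$ irreducible components.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{bound}]
Let $n=6$ and $r_{ij}=1/\rho_{ij}$. In the variables $(x,r)\in\mathbb C^6\times\mathbb C^{15}$, the set $\mathcal A$ is defined by
\[
r_{ij}^3(1-x_ix_j)=1,\qquad\sum_i\xi_i=0,\qquad\sum_{j\ne i}\xi_jr_{ij}^2=\sum_{j\ne1}\xi_jr_{1j}^2\quad(2\le i\le6).
\]
There are fifteen equations of degree $5$, one of degree $1$ and five of degree $3$. So $\mathcal A$ has at most $3^5\,5^{15}$ isolated points.

The system is invariant under $(x,r)\mapsto(\pm x,\omega r)$ with $\omega^3=1$. By Theorem \ref{isolated}, each Dziobek configuration therefore gives six isolated points. Configurations that are not similar give disjoint sets of points.
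\end{proof}

\section{Conclusion}

We have shown that six arbitrary positive masses admit only finitely many central configurations of dimension four, and that each of them is isolated even among the complex solutions. With the classical results in dimensions one and five, this reduces the finiteness problem for six bodies to dimensions two and three, which we do not treat.

The rules of Section 3 and the bound $U\ge E$ hold for any number of bodies. The restriction $n\le6$ enters in the enumeration of Section 4. For seven bodies new diagrams appear, for example a dominated triangle together with two single strokes. The arguments of Section 5 do not exclude them, so the Dziobek problem for all positive masses remains open for $n\ge7$.

\end{document}
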